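# The Complete Tree of Second-Order Evolution Equations Linearisable to the Heat Equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all analytic equations $u_t=F(x,u,u_x,u_{xx})$ that can be transformed to the heat equation by a Bäcklund transformation of any order, with finitely many pseudopotentials and any dependence on time. They form five families. The potentials in the linear and Burgers families are exactly the stationary Darboux transforms of polynomials of degree at most two. We also complete the tree of Euler and Euler: generalised hodograph transformations, combined with time-independent contact transformations, reach an equation if and only if some time-preserving Bäcklund transformation does.

## 1 Introduction

Euler and Euler [1] used the $x$-generalised hodograph transformation to construct a tree of eight autonomous and eight nonautonomous equations, all transformable to $u_t=u_{xx}+\lambda_1u_x+\lambda_2u$ and hence to
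$$u_t=u_{xx}.\tag{1.1}$$
They noted that the nonautonomous part is incomplete. More equations were added in [2]. These constructions do not show where the tree ends, or whether more general transformations would reach further.

Here we answer both questions for all time-independent equations
$$u_t=F(x,u,u_x,u_{xx}),\qquad F_{u_{xx}}\neq0.\tag{1.2}$$
No form is assumed for $F$, and no bound is placed on the order of the transformation.

The types of equation that appear are known. Svinolupov and Sokolov [3, 4] classified second-order equations with local or weakly nonlocal higher symmetries (see also [5]). Their nonlinear equations are Burgers' equation with an arbitrary forcing term and three equations with leading term $u^2u_{xx}$. These arise from linear equations by group factorisation [6, 7]. The symmetry test, however, accepts every forcing term and every linear equation $u_t=u_{xx}+U(x)u$, so it does not decide whether (1.1) can be reached.

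For linear equations that question is Kolmogorov's problem. Point transformations allow only quadratic $U$ [8]. Bluman and Shtelen [9, 10] found further classes by nonlocal transformations. Finkel et al. [11] reduced first-order Darboux transformations of real Schrödinger potentials to stationary ones, using a reality condition that is absent for diffusion equations. We know of no earlier necessary and sufficient condition on $U$ for transformations of arbitrary order. That condition, and the fact that hodograph transformations generate the whole time-preserving class, are our main results.

Section 2 fixes the transformations and the notation. Section 3 lists the equations with their linearising transformations, states the Theorem and gives examples. Section 4 proves that the list is complete. Its main step replaces an arbitrary, possibly transcendental, potential by a rational one, to which theorems of Duistermaat and Grünbaum [12] and Oblomkov [13] apply. The Appendix proves four lemmas used in Section 4.

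## 2 Hodograph and Bäcklund transformations

All functions are complex analytic, and all statements are local, near generic points. We do not distinguish real forms. We write $u_k$ for the $k$th $x$-derivative of $u$, $\partial$ for $\partial/\partial x$, and $D_x,D_t$ for total derivatives.

**Definition** ([1]). An *$x$-generalised hodograph transformation* of an autonomous equation $u_t=F(u,u_x,u_{xx})$ keeps $t$ and introduces $z(t,y)$ by
$$dx=f_1(y,z)\,dy+f_2(y,z,z_y)\,dt,\qquad u=g(y),$$
where $g'\neq0$ and $\partial f_1/\partial z\neq0$.

Since $u_x=g'/f_1$, it differs by a point transformation from the substitution
$$y=u,\qquad z=u_x,\qquad\text{which gives}\qquad z_t=z^2D_y(F/z).\tag{2.1}$$

**Definition.** Two equations (1.2) are *equivalent* if they are related by a contact transformation that keeps $t$ and does not depend on $t$. The *tree* consists of all equations (1.2) joined to (1.1) by a finite chain of equivalences and $x$-generalised hodograph transformations, each used in either direction.

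**Remark.** Any symmetry $Y=\xi(x,u)\partial_x+\eta(x,u)\partial_u$ of (1.2) becomes $\partial_x$ in suitable point variables, and then (2.1) applies. So passing to invariants of $Y$ of orders zero and one is a step within the tree.

We compare these steps with the general notion of a Bäcklund transformation (see, e.g., [14]).

**Definition.** A *covering of rank $n\geq0$* of $u_t=F(t,x,u,u_1,u_2)$ is a compatible system
$$w_x=\Xi,\qquad w_t=\Theta,\qquad w=(w_1,\dots,w_n),\tag{2.2}$$
where $\Xi,\Theta$ depend on $t,x,w$ and finitely many $u_k$. A *Bäcklund transformation* between two equations is an invertible change of variables from a covering of one to a covering of the other. Each coordinate on either side depends on finitely many coordinates on the other, and the two pairs of total derivatives span the same plane. The transformation is *time-preserving* if the two time variables coincide; it may still depend explicitly on time. An equation is *linearisable* if a Bäcklund transformation relates it to (1.1).

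Bäcklund transformations compose: one adjoins the variables $w$ of both coverings of the middle equation. Contact transformations have rank zero. In (2.1) the old equation is a covering of the new one, with $w=x$. Hence every equation in the tree is linearisable by a time-preserving transformation.

Finally we introduce the potentials. A *stationary Darboux transformation* is the map
$$U\mapsto U+2(\ln\phi)'',\qquad \phi''+U\phi=\lambda\phi,\quad\lambda\in\mathbb C.\tag{2.3}$$
It is reversed by using $1/\phi$. For $\omega\in\mathbb C$, let $\mathcal V_\omega$ be the set of all functions obtained by finitely many such maps from the polynomials
$$Q=-\tfrac14\omega^2x^2+bx+c,\qquad b,c\in\mathbb C.\tag{2.4}$$
By Crum's formula these are the functions $Q+2(\ln W)''$, where $W$ is the Wronskian of a finite-dimensional space invariant under $\partial^2+Q$.

## 3 Linearisable time-independent second-order equations

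Let $\alpha,\beta,\omega\in\mathbb C$. The substitutions in Cases III–V are checked with the formula in (2.1), which also holds for nonautonomous $F$ if $D_y=z^{-1}D_x$.

**Case I.** For $U\in\mathcal V_\omega$, the equation
$$L[U]:\qquad u_t=u_{xx}+U(x)u$$
is obtained from $L[Q]$, with $Q$ as in (2.4), by finitely many substitutions $u\mapsto u_x-(\phi'/\phi)u$.

**Case II.** For $U\in\mathcal V_\omega$, the equation
$$B[U]:\qquad u_t=u_{xx}+uu_x+2U'(x)$$
is obtained from $v_t=v_{xx}+Uv$ by $u=2v_x/v$.

**Case III.** The equation
$$u_t=u^2u_{xx}+(\alpha+\beta x)u_x+(\omega-\beta)u$$
is obtained from $v_t=v_{XX}+\omega Xv_X-\beta v-\alpha$ by $x=v$, $u=v_X$.

**Case IV.** The equation
$$u_t=u^2u_{xx}+u^2+(\alpha-\omega x)u_x+2\omega u$$
is obtained from $v_t=v_{XX}+\omega Xv_X-\tfrac12\alpha Xv$ by $x=2(\ln v)_X$, $u=2(\ln v)_{XX}$.

**Case V.** The equation
$$u_t=u^2u_{xx}+(\omega^2-x^2)u_x+3xu$$
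is obtained from $v_t=v_{XX}-\tfrac14\omega^2X^2v$ by $x=2(\ln v)_{XX}$, $u=2(\ln v)_{XXX}$.

All these substitutions are time-preserving coverings. The linear equations in Cases III–V are equivalent to equations $L[Q]$ with $Q$ as in (2.4). The constant in $Q$ can be changed freely, since $B[U]=B[U+c]$.

If $\omega\ne0$, a shift of $X$ removes the linear term of $Q$. Every case is then related to $v_t=v_{XX}+\omega Xv_X$, which becomes the heat equation in the variables
$$T=e^{2\omega t}/(2\omega),\qquad \hat X=e^{\omega t}X.\tag{3.1}$$

If $\omega=0$, we have Diagram 1. Each arrow is a step of the kind described in the Remark, taken with respect to the symmetry shown. In the first row $\phi''+U\phi=0$.

$$\begin{gathered}
L[U+2(\ln\phi)'']\xleftarrow{\ \phi\partial_u\ }L[U]\xrightarrow{\ u\partial_u\ }B[U]\xleftarrow{\ u\partial_u\ }L[U+c]\\[2mm]
B[0]\xrightarrow{\ \partial_x\ }\mathrm{IV}_{0}\xrightarrow{\ \partial_x\ }\mathrm V\xleftarrow{\ \partial_x\ }\mathrm{IV}_{\alpha}\xleftarrow{\ \partial_x\ }B[-\alpha x/2]\\[2mm]
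L[-\beta]\ \simeq\ \{u_t=u_{xx}-\beta u-\alpha\}\xrightarrow{\ \partial_x\ }\mathrm{III}_{\alpha,\beta}
\end{gathered}$$

*Diagram 1. The tree. The sign $\simeq$ denotes equivalence.*

The second row joins the zero potential to every linear potential. The first row then gives all constant shifts and all maps (2.3). Thus Cases I–V are linearisable, and for $\omega=0$ they lie in the tree. Together with the converse, proved in Section 4, this gives our result.

**Theorem.**

**(A)** *An equation (1.2) is linearisable if and only if it is equivalent to one of Cases I–V.*

**(B)** *For an equation (1.2), each of the following statements implies the others:*

1. *it belongs to the tree;*
2. *it is linearisable by a time-preserving Bäcklund transformation;*
3. *it is equivalent to one of Cases I–V with $\omega=0$.*

*No case with $\omega\neq0$ belongs to the tree.*

A potential has *trivial monodromy* if all solutions of $\phi''+U\phi=\lambda\phi$ are meromorphic in $\mathbb C$ for all $\lambda$. The following consequence is also proved in Section 4.

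**Corollary.** *For any $U(x)$, the equation $L[U]$ is linearisable if and only if $U\in\mathcal V_\omega$ for some $\omega$. It lies in the tree if and only if $U\in\mathcal V_0$. If $U$ is meromorphic in $\mathbb C$ with finitely many poles, then $L[U]$ is linearisable if and only if $U$ is rational, is $O(x^2)$ at infinity and has trivial monodromy.*

**Example 1.** No Bäcklund transformation relates $L[x^3]$, $L[e^x]$ or $L[\cos x]$ to the heat equation.

**Example 2.** Consider the autonomous equation
$$u_t=u_x^{-2}u_{xx}-2l\tanh u .$$
Interchanging $x$ and $u$ gives $v_t=v_{xx}+2l\tanh x\;v_x$, which is equivalent to $L[U]$ with
$$U=l(l-1)\operatorname{sech}^2x-l^2.$$
For integer $l$ this potential belongs to $\mathcal V_0$, so the equation lies in the tree. Otherwise the exponents $l,1-l$ at $x=i\pi/2$ are not integers, and the equation is not linearisable. The tree thus contains infinitely many autonomous equations beyond those of [1], where only constant potentials occur.

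**Example 3.** The autonomous equation $u_t=u^2u_{xx}+u$ is Case III with $\omega=1$. It is linearisable, but every linearising transformation must change the time variable.

## 4 Completeness of the list

### 4.1 Symmetry operators of linear equations

Let $g_1,\dots,g_r$, $r\ge0$, be solutions of $g_t+g_{xx}=0$ with nonzero Wronskian. By Lemma 2 of the Appendix, the covering of (1.1) by the potentials $w_{i,x}=g_iu$ is itself a linear equation
$$q_t=q_{xx}+\hat Vq,\qquad u=Mq,$$
where $M$ is a monic differential operator.

Let $\mathcal H$ consist of these equations and all equations
$$v_t=v_{xx}+V(t,x)v\tag{4.1}$$
obtained from them by finitely many substitutions $v\mapsto v_x-(h_x/h)v$. Here $h(t,x)$ is any solution of the current equation. So $v=Nq$ with $N$ monic, and the pseudodifferential operator $R=NM^{-1}$ satisfies
$$\mathcal LR=R(\partial_t-\partial^2),\qquad \mathcal L=\partial_t-\partial^2-V.$$

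Let $K$ be a differential operator in $x$ of order $m\ge1$ that commutes with $\mathcal L$. Its leading coefficient is a function $\tau(t)$. Fix a generic point $(t_0,x_0)$. We analyse $K(t_0)$ in five steps.

**Step 1: conjugation to rational coefficients.** The operator
$$S=R^{-1}KR=\sum_{j\geq0}s_j\partial^{m-j}$$
commutes with $\partial_t-\partial^2$. Hence $s_0=\tau$ and $2s_{j+1,x}=s_{j,t}-s_{j,xx}$. By induction, $s_j$ is a polynomial in $x$:
$$s_j=\frac{\tau^{(j)}(t)}{j!}\Big(\frac x2\Big)^j+\text{terms of lower degree}.\tag{4.2}$$

Now put $t=t_0$ and use the rank defined before Lemma 4. Since $K^n$ is a differential operator,
$$\operatorname{rk}S^n\leq\operatorname{rk}R^{-1}+\operatorname{rk}R\qquad\text{for all }n\geq1 .$$
Rank does not change when the coefficient field is extended. So Lemma 4 applies over $\mathbb C(x)$, although $R$ may have transcendental coefficients. It gives a fraction $G_0$ of operators in $\mathbb C(x)[\partial]$ such that
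$$K_0=G_0SG_0^{-1}\in\mathbb C(x)[\partial].$$
This operator has order $m$ and leading coefficient $\tau(t_0)$.

**Step 2: growth at infinity.** Give $\partial$ weight one, and give a rational function the weight equal to its degree at infinity. Let $\sigma(P)$ be the part of $P$ of highest weight, with $\partial$ replaced by a commuting variable $p$.

Commutators lower the weight, so $\sigma$ is multiplicative, both on differential operators and on series whose weights are bounded above. It extends to a homomorphism from nonzero fractions of differential operators to the commutative group $\mathbb C(x,p)^\times$. Applying $\sigma$ to a relation $M_0S=N_0$, with $M_0,N_0$ differential, shows that $S$ has the same symbol as a fraction and as a series. Therefore (4.2) gives
$$\sigma(K_0)=\sigma(S)=\sum_{j\ge0}\frac{\tau^{(j)}(t_0)}{j!}\Big(\frac x2\Big)^jp^{m-j}.\tag{4.3}$$
The left side has no negative powers of $p$. Hence $\tau$ is a polynomial of degree at most $m$.

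From now on let $m=2$, and define the constant
$$\omega^2=\tfrac14\big(\tau'^2-2\tau\tau''\big).\tag{4.4}$$
For constant $\tau$, conjugation by $\exp\int b\,dx/(2\tau)$ and the scaling $x=\sqrt\tau X$ bring $\tau\partial^2+b\partial+c$ to its *normal form*
$$\partial_X^2+c-\tfrac12b_x-\frac{b^2}{4\tau}.$$
Let $H=\partial_X^2+U$ and $H_0=\partial_X^2+U_0$ be the normal forms of $K(t_0)$ and $K_0$. By (4.3), the coefficients of $K_0$ satisfy $b=\frac12\tau'x+O(1)$ and $c=\frac18\tau''x^2+O(x)$. So $U_0$ is rational, and
$$U_0=-\tfrac14\omega^2X^2+O(X).\tag{4.5}$$

**Step 3: $U$ is a stationary Darboux transform of $U_0$.** Let $\mathcal D$ be the ring of differential operators over the field of germs of meromorphic functions. By construction, $HG=GH_0$ for a nonzero fraction $G$ of elements of $\mathcal D$.

Right multiplication by $H_0$ is therefore an endomorphism of the finite-dimensional differential module $(\mathcal D+\mathcal DG)/\mathcal D$. The endomorphisms of such a module solve a linear system of ordinary differential equations, so they form a finite-dimensional algebra over $\mathbb C$. Thus $A=G\,P(H_0)$ is a differential operator for some nonzero polynomial $P$, and $HA=AH_0$.

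If $A$ has positive order, its kernel near a regular point is invariant under $H_0$ and contains an eigenfunction $\phi$. Then
$$A=A_1(\partial_X-\phi'/\phi),\qquad HA_1=A_1\big(H_0+2(\ln\phi)''\big).$$
We repeat this until the intertwining operator has order zero. It is then constant, and the two potentials agree.

**Step 4: $U$ has trivial monodromy.** Let $u$ solve $u_t=\pm u_{xx}$ near $(t_0,x_0)$. Cauchy's estimates in $t$ bound $|u_{2k}|$ and $|u_{2k+1}|$ at this point by $Ck!\rho^{-k}$. Hence $u(t_0,\cdot)$ is entire.

For any local solution $q$ of $q_t=q_{xx}+\hat Vq$, the functions $u=Mq$, $g_i$ and $w_i$ are therefore entire in $x$ at $t=t_0$. In Lemma 2, $q=\sum f_iw_i$ with $f_i$ rational in the $g_j$ and their $x$-derivatives. So $q(t_0,\cdot)$ is meromorphic in $\mathbb C$. Each substitution $v\mapsto v_x-(h_x/h)v$ is surjective on local solutions. By induction, $v(t_0,\cdot)$ is meromorphic in $\mathbb C$ for every local solution of (4.1).

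Write $K=\tau(\partial^2+V)+\xi\partial+\nu$. The relation $[\mathcal L,K]=0$ means
$$\xi_x=\tfrac12\tau',\qquad \nu_x=\tfrac12\xi_t,\qquad \tau V_t+\xi V_x+\tau'V+\nu_t-\nu_{xx}=0.\tag{4.6}$$
The system $\mathcal Lv=0$, $Kv=\lambda v$ is compatible. So every eigenfunction of $K(t_0)$ is the value at $t_0$ of a local solution of (4.1), and is meromorphic in $\mathbb C$. Since $\xi$ is linear in $x$, the factor leading to the normal form is entire and has no zeros. Hence $U$ has trivial monodromy.

**Step 5: identification.** We use the following published results (see also the summary in [15]).

* Stationary Darboux transformations preserve trivial monodromy.
* A rational potential with trivial monodromy has the form
$$P(X)-\sum_i\frac{k_i}{(X-X_i)^2},\qquad k_i=m_i(m_i+1),$$
where $P$ is a polynomial and the $m_i$ are positive integers. The coefficient of $X-X_i$ in its Laurent series at $X_i$ vanishes [12].
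* If $P$ is constant [12] or has degree two [13], the potential is obtained from $P+\text{const}$ by finitely many stationary Darboux transformations.

In the remaining case $P=bX+c$ with $b\ne0$, the Laurent conditions read
$$b+2\sum_{j\neq i}k_j(X_i-X_j)^{-3}=0.$$
Multiplying by $k_i$ and summing gives $b\sum k_i=0$, so there are no poles.

By Steps 3 and 4, $U_0$ has trivial monodromy. By (4.5) it belongs to $\mathcal V_\omega$, and by Step 3 so does $U$. We have proved:

**Proposition 1.** *Let (4.1) belong to $\mathcal H$, and let $K=\tau(t)\partial^m+\cdots$ be a differential operator commuting with $\mathcal L$. Then $\tau$ is a polynomial of degree at most $m$. If $m=2$, the normal form of $K(t_0)$ has its potential in $\mathcal V_\omega$, with $\omega$ given by (4.4).*

### 4.2 Reduction of a Bäcklund transformation

Let $E$ be a linearisable second-order equation for $z(s,y)$, and let $t$ be the time of the heat equation. Apply Lemma 2 to the common covering and fix generic values of its first integrals. By Lemma 1, we obtain an equation $L\in\mathcal H$ that is itself a covering of $E$, with $s=\chi(t)$. Keeping $\chi$ fixed, choose such an $L$ with the least rank $n$ over $E$.

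Then *no nonzero symmetry $h(t,x)\partial_v$ of $L$ annihilates both $y$ and $z$*. Such a symmetry would annihilate all $z_k$, and so be tangent to the fibres over $E$. Its invariants are generated by $t$, $x$ and the derivatives of $v_x-(h_x/h)v$. They would give an equation in $\mathcal H$ that covers $E$ with rank $n-1$.

Next we show that the fibres are orbits of point symmetries. Let $Z$ be the set of pairs of points of $L$ over the same point of $E$, taken near the diagonal. Denote the two points by $(t,x,v,\dots)$ and $(t,\bar x,\bar v,\dots)$. Through either point, $Z$ is a covering of $L$ of rank $n$.

Apply Lemma 2 to the first covering. A generic level set of its first integrals is a linear equation for a function $q$, and $v=M_1q$ with $M_1$ of some order $r$. On this level set Lemma 1 gives $\bar x=x+b(t)$. Hence $\bar v$ satisfies a linear equation in $t,x$, and Lemma 3 gives
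$$\bar v=M_2q+f(t,x)$$
with a linear differential operator $M_2$.

Suppose $r>0$. By Lemma 2 there is a nonzero solution $q^*$ with $M_1q^*=0$. The flow $q\mapsto q+\varepsilon q^*$ fixes the first point, so it fixes $y$ and $z$. It moves the second point by $\varepsilon h$, where $h=M_2q^*$. We have $h\ne0$, because the two points determine the point of $Z$. By Lemma 1(ii), the second point ranges over an open set. So $h\partial_{\bar v}$ is a symmetry that annihilates $y$ and $z$, which is impossible.

Hence $r=0$. By Lemma 2, $Z$ has $n$ independent first integrals $c$ near a diagonal point. Their level sets are graphs of point symmetries
$$\bar x=x+b(t,c),\qquad \bar v=a(t,x,c)v+f(t,x,c).$$
For generic $c$ this follows from Lemma 1(ii) and (iii), and for all $c$ it follows by analyticity. The diagonal is one level set. Differentiating there with respect to $c$ gives infinitesimal symmetries that span the tangent spaces of the fibres.

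Let $\mathfrak g$ be the Lie algebra of all symmetries
$$\xi(t)\partial_x+\big(\mu(t,x)v+f(t,x)\big)\partial_v$$
of $L$ that annihilate $y$ and $z$. We have shown that the functions on $E$ are exactly the invariants of $\mathfrak g$, and that $\mathfrak g$ contains no nonzero $f\partial_v$. There are two possibilities.

*All elements have $\xi=0$.* Then each $\mu$ is constant. After subtracting a solution from $v$, either $\mathfrak g=0$ or $\mathfrak g=\langle v\partial_v\rangle$. The invariants are generated by $t$, $x$ and the derivatives of $v$ or of $2v_x/v$, respectively.

*Some element $Y$ has $\xi\ne0$.* Then $\xi\partial-\mu$ commutes with $\mathcal L$, so $\xi$ has degree at most one by Proposition 1. Take $x/\xi$ and an invariant of $Y$ affine in $v$ as new variables. Then $Y=\partial_x$. The equation is linear, possibly inhomogeneous, its coefficients depend only on $t$, and its leading coefficient is $\xi^{-2}$.

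A $t$-dependent shift of $x$, a $t$-dependent affine change of $v$ and the new time $\int\xi^{-2}dt$ turn it into the heat equation. The new time is a Möbius function of $t$. Dropping the terms $f\partial_v$ now embeds $\mathfrak g$ in the Heisenberg algebra
$$\mathfrak h=\langle\partial_x,\ v\partial_v,\ 2t\partial_x-xv\partial_v\rangle .$$
If $\dim\mathfrak g\geq2$, the image contains the centre, so $(v+f)\partial_v\in\mathfrak g$ for some $f$. Commuting with $\partial_x$ gives $f_x=0$. Thus $f$ is constant, and we absorb it in $v$. Commuting with $v\partial_v$ then shows that no element of $\mathfrak g$ has a term $f\partial_v$.

Hence $\mathfrak g$ is $\langle\partial_x\rangle$, $\langle\partial_x,v\partial_v\rangle$ or $\mathfrak h$. Their invariants are generated by the substitutions of Cases III, IV and V with $\alpha=\beta=\omega=0$. Lemma 1(iii) now yields:

**Proposition 2.** *A contact transformation, possibly time-dependent, takes $E$ to an equation (4.1) in $\mathcal H$, to the corresponding equation*
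$$u_t=u_{xx}+uu_x+2V_x,\tag{4.7}$$
*or to one of*
$$u_t=u^2u_{xx},\qquad u_t=u^2u_{xx}+u^2,\qquad u_t=u^2u_{xx}-x^2u_x+3xu.\tag{4.8}$$
*The time of this equation is a Möbius function of the time of the heat equation.*

### 4.3 Proof of the Theorem and the Corollary

Let $E$ now be time-independent. Proposition 2 carries its symmetry $\partial_s$ to a contact symmetry $Y$ of (4.1), (4.7) or (4.8), with time component $\tau(t)\neq0$.

First we find the form of $Y$. Apply Lemma 1(i) to its flow $(\chi,\bar x,\bar u)$. For (4.1) and (4.7) we get $D_x\bar x=\sqrt{\chi'}$. For (4.8) we get $\sqrt{\chi'}\,\bar u=uD_x\bar x$. In either case $\bar x$ does not depend on $u_1$, so the transformation is a point transformation. The same relations then show that $\bar x$ does not depend on $u$. Hence
$$Y=\tau(t)\partial_t+\xi(t,x)\partial_x+\eta(t,x,u)\partial_u,$$
with $\xi_x=\frac12\tau'$ for (4.1) and (4.7), and $\eta=(\xi_x-\frac12\tau')u$ for (4.8).

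Write the equation as $u_t=F$. Choose variables that are constant along $Y$ and equal $x,u$ at $t=t_0$. In these variables it reads
$$u_s=\big(\tau F+\xi u_x-\eta\big)\big|_{t=t_0}.\tag{4.9}$$
The contact transformation from $E$ to (4.9) commutes with $\partial_s$, so it is an equivalence. It remains to compute (4.9).

*Equation (4.1).* The coefficient of $u_x^2$ in the symmetry condition gives $\eta=f-\nu u$, with $f,\nu$ functions of $t,x$. The remaining conditions are $\mathcal Lf=0$ and (4.6). So (4.9) is $u_s=K(t_0)u-f(t_0,x)$. We subtract a stationary solution and pass to the normal form. By Proposition 1, the result is Case I.

*Equation (4.7).* The symmetry condition gives
$$\eta=-\tfrac12\tau'u-\xi_t,\qquad \big(\tau V_t+\xi V_x+\tau'V\big)_x+\tfrac12\xi_{tt}=0 .$$
Define $\nu$ by $\nu_x=\frac12\xi_t$. The second relation is then the $x$-derivative of the last equation in (4.6). So (4.6) holds after a suitable function of $t$ is added to $\nu$. Equation (4.9) is therefore the image of $v_s=K(t_0)v$ under $u=2v_x/v$. Passing to the normal form induces a point transformation of $x,u$ and gives Case II.

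*Equations (4.8).* Write them as $u_t=u^2u_{xx}+\epsilon u^2+a(x)u_x+b(x)u$, and put $\kappa=\xi_x-\frac12\tau'$. The symmetry condition splits into
$$\xi_{xx}=0,\qquad \epsilon(\kappa+\tau')=0,\qquad \xi_t=(\xi_x-\tau')a-\xi a',\qquad \kappa_t=\tau'b+\xi b'.$$
For the three equations the solutions are, respectively,
$$\begin{aligned}
&\tau''=0, &&\xi=\alpha+\beta x;\\
&\tau''=0, &&\xi=\alpha-\tfrac12\tau'x;\\
&\tau'''=0, &&\xi=-\tfrac12\tau''-\tau'x.
\end{aligned}$$
Insert these in (4.9), and take as new $(x,u)$, respectively,
$$(x,\ \tau^{1/2}u),\qquad(\tau^{1/2}x,\ \tau u),\qquad(\tau x+\tfrac12\tau',\ \tau^{3/2}u),$$
with $\tau,\tau'$ evaluated at $t_0$. We obtain Cases III, IV and V, with $\alpha$ rescaled in Case IV. This proves (A).

In every case $\tau$ has degree at most two and $\omega$ is given by (4.4). Möbius changes of time preserve quadratic vector fields $\tau\partial_t$ and their discriminant (4.4). So both facts hold in the original time of the heat equation. For a time-preserving transformation $\tau=1$, and hence $\omega=0$. This proves $2\Rightarrow3$ in (B). The implications $3\Rightarrow1\Rightarrow2$ were shown in Sections 3 and 2.

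Suppose that a case with $\omega\neq0$ were in the tree. By (3.1), the heat equation with time $T$ would be related to the heat equation with time $t$. Taking the former as $E$ gives $\tau\partial_t=\partial_T=e^{-2\omega t}\partial_t$, and this $\tau$ is not a polynomial. The Theorem is proved. ∎

For the Corollary, take $E=L[U]$. Equations (4.8) cannot occur in Proposition 2, since their contact symmetry algebras are finite-dimensional. By Lemma 1(i) and the absence of terms $u_x^2$, a contact transformation from $E$ to (4.1) or (4.7) has $\bar x=\bar x(t,x)$ and is affine in $u$. This excludes (4.7). So $E$ is equivalent to Case I, and such an equivalence can only shift or reflect the potential. The first two claims follow.

Finally, let $U=Q+2(\ln W)''\in\mathcal V_\omega$. Then $U$ has trivial monodromy, and $W$ is entire of order at most two. If $U$ has finitely many poles, Hadamard's theorem makes $W$ a polynomial times the exponential of a polynomial of degree at most two. So $U$ is rational and $O(x^2)$. The converse is Step 5. ∎

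## Appendix

The *order* of a function on a covering (2.2) is the largest $k$ for which it depends on $u_k$.

**Lemma 1.** *Let a Bäcklund transformation relate the second-order equations $u_t=F$, for $u(t,x)$, and $z_s=\tilde F$, for $z(s,y)$.*

*(i) We have $D_xs=0$ and $(D_ts)\,\tilde F_{z_2}=(D_xy)^2F_{u_2}$.*

*(ii) A generic level set of independent first integrals $c$, meaning $D_xc=D_tc=0$, is again a covering of both equations.*

*(iii) If both coverings have rank zero, the transformation is a contact transformation with $s=\chi(t)$.*

*Proof.* (i) On functions of sufficiently high order, $D_x$ raises the order by one and $D_t$ by two. The $z_k$ are independent, so their orders are unbounded. Write $D_y=aD_t+bD_x$. For large $k$ we have $\operatorname{ord}z_{k+1}=\operatorname{ord}z_k+d$, where $d=2$ if $a\neq0$ and $d=1$ otherwise.

The function $D_sz_k=\tilde F_{z_2}z_{k+2}+\cdots$ has order $\operatorname{ord}z_k+2d$. But $D_s$ raises the order by at most two. Hence $a=0$, so $D_xs=0$ and $D_y=(D_xy)^{-1}D_x$. The formula follows by comparing the highest terms in $D_tz_k=(D_ts)D_sz_k+(D_ty)z_{k+1}$.

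(ii) The functions $c,s,y$ are independent, since $D_s$ and $D_y$ annihilate $c$. Suppose some $z_k$ were a function of $c,s,y,z_0,\dots,z_{k-1}$. Applying $D_y$ repeatedly would express all $z_j$ through these finitely many functions, which is impossible. So at generic points the $c$ can be taken among the fibre coordinates. The same argument applies to the other equation.

(iii) Here $D_xs=0$ gives $s=\chi(t)$. For large $k$, $\operatorname{ord}z_k=k+m$ with $m$ fixed. Independence of $s,y,z_0,\dots,z_k$ gives $m\geq0$, and the inverse transformation gives $-m\geq0$. So for each $t$ the transformation preserves a finite jet space and its contact system. By Bäcklund's theorem [16] it is a prolonged contact transformation. ∎

The next lemma is a prolongation computation in the manner of Wahlquist and Estabrook. The link between potentials and Darboux transformations in its last part is known; see [10, 17].

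**Lemma 2.** *Near a generic point, any covering of $u_t=u_2+V(t,x)u$ has fibre coordinates $w_1,\dots,w_r,c$, where the $c$ are first integrals and*
$$w_{i,x}=g_iu,\qquad w_{i,t}=g_iu_1-g_{i,x}u.$$
*The $g_i(t,x,c)$ solve $g_t+g_{xx}+Vg=0$ and have nonzero Wronskian. If $r=0$, such coordinates exist near every point.*

*Each level set of $c$ is a linear equation $q_t=q_2+\hat Vq$, with $u=Mq$ for a monic operator $M$ of order $r$. The kernel of $M$ is spanned by solutions of this equation.*

*Proof.* Let $\Xi$ in (2.2) have order at most $k$, where $k\geq0$. The condition $D_t\Xi=D_x\Theta$ gives $\Theta=\Xi_{u_k}u_{k+1}+(\text{order}\leq k)$. Its terms quadratic in $u_{k+1}$ give $\Xi_{u_ku_k}=0$. So $\Xi=u_kA+B$, where we regard $A,B$ as vector fields in $w$.

If $k\geq1$, take first integrals of $\partial_{u_{k-1}}+A$ as new fibre coordinates. This lowers the order of $\Xi$. When $k=0$, take first integrals of $\partial_x+B$, which removes $B$. The compatibility condition then gives
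$$\Xi=uA,\qquad\Theta=u_1A-uA_x+C(t,w).$$
First integrals of $\partial_t+C$ remove $C$. All these changes are possible near any point. The remaining conditions are
$$A_t+A_{xx}+VA=0,\qquad[A,A_x]=0 .$$

Put $A_i=\partial_x^iA$ and $C_{ij}=[A_i,A_j]$. Suppose $C_{ij}=0$ for $i+j<l$, where $l\geq2$. Differentiating in $x$ gives $C_{i,l-i}=(-1)^iC_{0l}$. Differentiating $C_{0,l-2}=0$ in $t$ gives $C_{2,l-2}+C_{0l}=0$. So $C_{0l}=0$, and by induction all the $A_i$ commute.

Let $r$ be the first index for which $A_r$ is a pointwise linear combination of $A_0,\dots,A_{r-1}$. If $r=0$, then $A=0$ and we are done. Otherwise, at a generic point, all derivatives of $A$ in $t$ and $x$ are such combinations. Straighten the commuting fields $A_0,\dots,A_{r-1}$, taken at $(t_0,x_0)$, to $\partial_{w_1},\dots,\partial_{w_r}$. By Taylor expansion, $A$ lies in their pointwise span and commutes with them. Hence $A=\sum g_i(t,x,c)\partial_{w_i}$, as claimed.

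Now fix $c$, and define $f_1,\dots,f_r$ by
$$\sum_if_i\,\partial^jg_i=(-1)^{r-1}\delta_{j,r-1},\qquad 0\leq j<r.$$
Differentiation shows that $\sum_i\partial^lf_i\,\partial^jg_i$ equals $0$ for $l+j<r-1$ and $(-1)^j$ for $l+j=r-1$. In particular, the $f_i$ have nonzero Wronskian. For $q=\sum f_iw_i$ we get
$$q_l=\sum_i(\partial^lf_i)w_i\quad(l<r),\qquad q_r=u+\sum_i(\partial^rf_i)w_i .$$
So $t,x,q,q_1,\dots$ are coordinates, and $u=Mq$ with $M$ monic and $Mf_i=0$.

Also $q_t=Pq$ for a linear differential operator $P$ satisfying $M_t+MP=(\partial^2+V)M$. The two highest coefficients give $P=\partial^2+\hat V$. Taking $u=0$ and $w$ constant shows that the $f_i$ are solutions. ∎

**Lemma 3.** *On $q_t=q_2+\hat V(t,x)q$, let $\Phi(t,x,q,\dots,q_k)$ satisfy*
$$D_t\Phi=D_x^2\Phi+a(t,x)D_x\Phi+b(t,x)\Phi.$$
*Then $\Phi$ is affine in $q,\dots,q_k$.*

*Proof.* Associate with $\Phi$ the polynomial $\sum\Phi_{q_iq_j}\lambda^i\mu^j$. If it is nonzero, let $h$ be its part of highest degree. The operator $D_x$ multiplies this part by $\lambda+\mu$, and $D_t$ multiplies it by $\lambda^2+\mu^2$. The equation gives $2\lambda\mu h=0$, a contradiction. ∎

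For the last lemma, let $\mathbb K$ be a differential field and $\mathcal D=\mathbb K[\partial]$. Let $\mathcal Q\subset\mathbb K((\partial^{-1}))$ be the skew field of fractions of $\mathcal D$ [18]. For a pseudodifferential series $S$, define
$$\operatorname{rk}S=\dim_{\mathbb K}(\mathcal D+\mathcal DS)/\mathcal D .$$
This is the rank of the matrix formed by the coefficients of negative powers of $\partial$ in $S,\partial S,\partial^2S,\dots$. So it does not change when $\mathbb K$ is extended. It is finite exactly when $PS\in\mathcal D$ for some nonzero $P\in\mathcal D$, that is, when $S\in\mathcal Q$. The chain $\mathcal D\subset\mathcal D+\mathcal DS'\subset\mathcal D+\mathcal DS'+\mathcal DSS'$ gives
$$\operatorname{rk}(SS')\leq\operatorname{rk}S+\operatorname{rk}S'.$$
The proof below adapts the idea of tidy subgroups due to Willis [19].

**Lemma 4.** *If $S\neq0$ and the ranks of $S^n$, $n\geq1$, are bounded, then $GSG^{-1}\in\mathcal D$ for some nonzero $G\in\mathcal Q$.*

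*Proof.* We have $S\in\mathcal Q$. Call a module $\mathcal DG$ with $0\neq G\in\mathcal Q$ a *lattice*. Fractions have common right denominators, and nonzero left ideals of $\mathcal D$ are principal and of finite codimension. So finite sums and intersections of lattices are lattices, and nested lattices have finite-dimensional quotients.

Choose a lattice $J=\mathcal DG$ that minimises
$$\delta(J)=\dim\,(J+JS)/J=\dim J/(J\cap JS^{-1}),$$
and call the minimum $d$. Put
$$J_n=J+JS+\dots+JS^n,\qquad J^{(n)}=J\cap JS^{-1}\cap\dots\cap JS^{-n}.$$
Then
$$\dim J_{n+1}/J_n=\delta(J_n)\geq d,\qquad \dim J^{(n)}/J^{(n+1)}=\delta(J^{(n)})\geq d.$$
Right multiplication by $S$ maps $J_n/J_{n-1}$ onto $J_{n+1}/J_n$. Since $\dim J_1/J_0=d$, all these maps are bijective.

Let $P\in J\setminus J^{(n)}$, and let $i\leq n$ be least with $PS^i\notin J$. Then $PS^i\in J_1\setminus J_0$. By injectivity, $PS^n\in J_{n-i+1}\setminus J_{n-i}$, so $PS^n\notin J$. Hence $J\cap JS^{-n}=J^{(n)}$, and
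$$nd\leq\dim J/J^{(n)}=\operatorname{rk}(GS^nG^{-1})\leq\operatorname{rk}G+\operatorname{rk}S^n+\operatorname{rk}G^{-1}.$$
The right side is bounded, so $d=0$. Thus $JS\subset J$, which means $GSG^{-1}\in\mathcal D$. ∎
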